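\documentclass[10pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dd}{\partial}
\newcommand{\ol}{\overline}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
{\theoremstyle{remark}
  \newtheorem{rem}[defn]{Remark}
}
\numberwithin{equation}{section}

\title{Stein cells in compact complex and holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

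\begin{document}

\begin{abstract}
A Stein cell in a compact complex manifold of dimension $n$ is a Stein open
subset diffeomorphic to $\bbR^{2n}$ whose complement is a finite complex of
dimension less than $2n$. We prove that every connected compact complex manifold
contains a Stein cell, which answers a question of Bogomolov.
The complement of our cell is semianalytic, and the cell is
biholomorphic to a bounded domain of holomorphy in $\bbC^n$. In a holomorphic
symplectic manifold it can be taken to be a Darboux chart. We also show that
every strongly pseudoconvex Stein domain in a compact complex manifold lies in a
dense Stein open subset of the same diffeomorphism type with semianalytic complement.
\end{abstract}

\maketitle

{\small
\tableofcontents
}

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$. When $X$ is
projective, it becomes Stein after the removal of a hyperplane section. A general
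complex torus or K3 surface has no divisors to remove, and one
has to cut it along real subvarieties. Bogomolov asked whether this is always
possible: does $X$ contain a Stein open subset whose complement is a finite
CW complex of dimension less than $2n$? We take this formulation
from \cite[section 3.4]{SV}, where it is pointed out that no general
construction had even been conjectured.

The difficulty lies in the condition on the complement. Forn{\ae}ss and Stout
\cite{FS1} showed that a connected complex manifold contains a dense open polydisc,
but their limiting process gives no such structure on the remaining set.
Soldatenkov and Verbitsky \cite[Corollary 3.8]{SV} used Moser's isotopy to obtain dense
Stein subsets in hyperk\"ahler manifolds with a Lagrangian fibration, and they note
that their complement may also fail to be a CW complex. Good complements were
known in special cases. A torus has a convex fundamental domain, and
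Ohsawa \cite{Oh} and Nemirovski \cite{Ne} found surfaces that are
cut into Stein pieces by a smooth Levi-flat hypersurface. Decompositions of complex
surfaces into analytic polyhedra also appear in the theory of trisections \cite{LC}.

We answer the question affirmatively for every $X$, and the Stein subset that we
obtain is a cell in the literal sense. By Theorem \ref{thm_main} and
Corollary \ref{cor_cell}, \emph{there is a compact semianalytic set
$\Sigma\subset X$ of real dimension at most $2n-1$ such that $X\setminus\Sigma$ is
diffeomorphic to $\bbR^{2n}$ and biholomorphic to a bounded domain of holomorphy
in $\bbC^n$.} The set $\Sigma$ is a subcomplex of a finite triangulation of $X$, and
the bound on its dimension is sharp, see Remark \ref{rem_sharp}.
The statement has content for projective manifolds as well, since the complement
of a divisor is rarely a cell.

The same construction gives three further results. First, if $X$ carries a
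holomorphic symplectic form, then the coordinates on $X\setminus\Sigma$ can be chosen
so that this form is standard (Corollary \ref{cor_Darboux}). In particular, every compact
hyperk\"ahler manifold is the union of one pseudoconvex Darboux chart and a finite complex
of smaller dimension. Second, the cell can be replaced by a Stein manifold that contains
a given strongly pseudoconvex Stein domain and is diffeomorphic to it
(Theorem \ref{thm_inflate}). Third, cells with subanalytic complement exist in all irreducible compact complex
spaces of dimension at least two (Corollary \ref{cor_sing}).

The construction occupies section \ref{sec_poly}. We first divide $X$ into small
cells with Levi-flat faces. This uses a quantitative general position argument of the kind
found in Whitney \cite{Wh} and Thurston \cite{Th}. In topology one would now choose
a spanning tree in the dual graph and open a window in each wall crossed by the tree.
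In complex dimension at least two this destroys pseudoconvexity, because
holomorphic functions extend from a window along the complex leaves of the wall.
Our main idea is to surround each window by \emph{fins}. These are sets of the form
$\{g\in[-c,c]\}$, where $g$ is holomorphic and $c$ is small. Near the window the fins form
a tube that cuts the leaves. Their free edges are complex hypersurfaces,
so the tube can open into the two adjacent cells without loss of pseudoconvexity.
Finally, the fins are so thin that they do not change the topology of these cells.

\section{Levi-flat polyhedra}\label{sec_poly}

From now on $X$ is a connected compact complex manifold of dimension $n\ge 2$
with a fixed Riemannian metric, and $m=2n$. For $n=1$ a Stein cell is given by the
classical dissection of a Riemann surface into a polygon.

\subsection{Definitions and first properties}

\begin{defn}\label{def_poly}
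Let $N\subset X$ be an open subset that admits a holomorphic immersion into some $\bbC^d$.
Let $f_1,\ldots,f_r$ be holomorphic functions on $N$ and $s_k=\re f_k$.
The set $P=\{s_1>0,\ldots,s_r>0\}$ is a polyhedron with defining functions $f_k$ if:
\begin{enumerate}
\item $P$ is non-empty and connected;
\item the set $\{s_1\ge 0,\ldots,s_r\ge 0\}$ is compact, and at each of its points $x$ the
differentials of those $s_k$ that vanish at $x$ are linearly independent.
\end{enumerate}
A polyhedron is a cell if some diffeomorphism of a neighbourhood of $\ol P$ onto an open
subset of $\bbR^m$ maps $\ol P$ onto a convex polytope.
\end{defn}

The compact set in (2) is the closure $\ol P$. We say that $f_k$ is \emph{active} at a point
$x\in\ol P$ if $s_k(x)=0$.

Let $P$ and $P'$ be disjoint polyhedra. A point $w\in \ol P\cap\ol{P'}$ is a
\emph{wall point} of $P$ and $P'$ if each of them has exactly one active function at $w$,
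and these two functions match in the following sense. There is an open set
$N\supset \ol P\cup\ol{P'}$ admitting a holomorphic immersion into some $\bbC^d$, and a
holomorphic function $f$ on $N$, such that the two active functions are $f$ near $\ol P$ and
$-f$ near $\ol{P'}$. Near $w$ we then have $P=\{\re f>0\}$ and $P'=\{\re f<0\}$, and all
nearby points with $\re f=0$ are wall points.

\begin{defn}
A tessellation of $X$ is a finite collection of disjoint polyhedra with the following property.
There is a closed set $Z\subset X$, contained in a finite union of submanifolds of real
codimension two, such that each point of $X\setminus Z$ lies in one of the polyhedra or
is a wall point of two of them.
\end{defn}

The closures of the polyhedra of a tessellation cover $X$. We do not require them to meet face to face.
The \emph{dual graph} has the polyhedra as vertices and the wall points as edges.

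\begin{lem}\label{lem_conn}
Let $O\subset X$ be open and connected. The polyhedra that meet $O$ and the wall points
that lie in $O$ form a connected subgraph of the dual graph.
\end{lem}
\begin{proof}
A point of $O\setminus Z$ determines a vertex or an edge of the subgraph, hence one of its components.
This component is a locally constant function of the point, and every component occurs.
The set $O\setminus Z$ is connected because $Z$ has codimension two.
\end{proof}

\subsection{Tessellations by small cells}

Let $(O_\alpha,z_\alpha)$ be a finite holomorphic atlas of $X$. For each $\alpha$ let
$\Phi_\alpha$ be a list of holomorphic functions on $O_\alpha$ whose real parts have
linearly independent differentials at every point. The lists may be empty; they
are needed only in sections \ref{sec_inflate} and \ref{sec_sing}.

\begin{thm}\label{thm_tess}
The manifold $X$ has tessellations by cells of arbitrarily small diameter with the following property.
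For each cell $P$ there is an index $\alpha$ such that $\ol P\subset O_\alpha$ and
every function in $\Phi_\alpha$ is, up to sign, a defining function of $P$.
\end{thm}
\begin{proof}
Let $\varepsilon>0$ be small. All constants in this proof are independent of $\varepsilon$.
We write $B_R$ for the ball of radius $R$ centred at $0\in\bbC^n$.

{\it Step 1.} We cover $X$ by small simplices. In the space of real affine functions on $\bbC^n$
fix small balls $\Lambda_0,\ldots,\Lambda_m$, and fix $R>1$, such that for all $\lambda_j\in\Lambda_j$
the set $\{\lambda_0\ge0,\ldots,\lambda_m\ge 0\}$ is a simplex that contains $B_1$ and lies in $B_R$.
Choose open sets $O'_\alpha\Subset O_\alpha$ that still cover $X$.

Let $x_1,x_2,\ldots$ be a maximal $c\varepsilon$-separated subset of $X$, where $c$ is a small constant.
For each $a$ choose $\alpha=\alpha(a)$ with $x_a\in O'_\alpha$ and put
$$
\kappa_a(\zeta)=z_\alpha^{-1}\big(z_\alpha(x_a)+\varepsilon\zeta\big),\qquad \zeta\in B_{2R}.
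$$
The sets $\kappa_a(B_1)$ cover $X$. Call $a$ and $b$ neighbours if $\kappa_a(B_R)$ meets
$\kappa_b(B_R)$. By comparison of volumes, the number of neighbours of any index is bounded by a constant.

In Step 2 we shall choose functions $\lambda_{a,j}\in\Lambda_j$. Let $f_{a,j}$ be a holomorphic function
on $O_{\alpha(a)}$ which is affine in the coordinates $z_{\alpha(a)}$ and satisfies
$\re f_{a,j}\circ\kappa_a=\varepsilon\lambda_{a,j}$. The simplices
$C_a=\{\re f_{a,j}\ge 0,\ j=0,\ldots,m\}$ cover $X$.

Let $\cA_a$ be the ordered list which begins with $\Phi_{\alpha(a)}$ and continues, in lexicographic
order, with the functions $f_{b,j}$ for all neighbours $b\le a$ of $a$. For $f\in\cA_a$ put
$\hat f=\varepsilon^{-1}\re f\circ\kappa_a$, and let $\ell_f$ be the first order Taylor polynomial of
$\hat f$ at $0$. The linear parts $d\ell_f$ are bounded, and
\begin{equation}\label{eqn_close}
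\|\hat f-\ell_f\|_{C^1(B_{2R})}=O(\varepsilon).
\end{equation}

{\it Step 2.} We claim that for some constant $\eta>0$ the $\lambda_{a,j}$ can be chosen with
the following property. For every $a$, every $f\in\cA_a$ and every set $J$ of elements of
$\cA_a$ that precede $f$:
\begin{enumerate}
\item[(a)] if $|J|<m$, the distance from $d\ell_f$ to the span of $d\ell_g$, $g\in J$, is at least $\eta$;
\item[(b)] if $|J|=m$, then $|\ell_f(\zeta_J)|\ge\eta$, where $\zeta_J\in\bbC^n$ is the common zero of $\ell_g$, $g\in J$.
\end{enumerate}
The point $\zeta_J$ exists and is unique by condition (a) for the elements of $J$.
For $f\in\Phi_{\alpha(a)}$, condition (a) holds for small $\eta$ by compactness of $\ol{O'_\alpha}$,
and (b) is vacuous.

We choose the $\lambda_{b,j}$ one by one in lexicographic order. The function $f=f_{b,j}$
occurs in a bounded number of lists $\cA_a$, and these have bounded length. So it is subject to a bounded number
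of conditions. In the list $\cA_a$ we have $\ell_f=\lambda_{b,j}\circ A$, where $A$ is the first order
Taylor polynomial of $\kappa_b^{-1}\circ\kappa_a$. The linear part of $A$ and its inverse are bounded.
Hence each condition excludes a subset of $\Lambda_j$ of measure $O(\eta)$: for (a) vary the linear part
of $\lambda_{b,j}$, and for (b) vary its constant term. For small $\eta$ an admissible choice always remains.

{\it Step 3.} We straighten the hypersurfaces $\{\re f=0\}$, $f\in\cA_a$.
By (a), any $m$ or fewer of the forms $d\ell_f$ are linearly independent with a uniform bound.
Together with (b) this gives a constant $\eta'>0$ such that at any point at most $m$ of the numbers
$|\ell_f|$ are smaller than $\eta'$. By (\ref{eqn_close}), for small $\varepsilon$ both statements
hold on $B_{2R}$, with other constants, for the functions $\ell_f^t=(1-t)\ell_f+t\hat f$, $t\in[0,1]$.

Therefore near any point of $[0,1]\times B_{2R}$ we can solve the equations
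$d\ell^t_f(v_t)=\ell_f-\hat f$ for all $f$ such that $\ell_f^t$ vanishes at that point, with
$|v_t|=O(\varepsilon)$. A partition of unity gives a vector field $\dd_t+v_t$ with
$|v_t|=O(\varepsilon)$ that is tangent to all the hypersurfaces $\{\ell^t_f=0\}$.
Its time one map is defined on $B_{3R/2}$, has image containing $B_R$, and carries the sign of each
$\ell_f$ to the sign of $\hat f$.

Call a \emph{chamber} of $C_a$ any non-empty subset of $C_a$ obtained by prescribing a strict sign for
each $\re f$, $f\in\cA_a$. We have shown that a chamber is the image of an open convex polytope under
a diffeomorphism defined near its closure. So it is a cell with defining functions $\pm f$, $f\in\cA_a$.

{\it Step 4.} For $b<a$, a chamber of $C_a$ either lies in $C_b$ or is disjoint from it.
For every $a$ we keep those chambers of $C_a$ that are disjoint from all $C_b$ with $b<a$. These cells
are pairwise disjoint and their union is dense. Let $Z$ be the union over $a$ of the sets of points of
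$C_a$ at which two of the functions $\re f$, $f\in\cA_a$, vanish. It is closed, and of codimension two by Step 3.

Suppose that $x\notin Z$ lies in none of our cells. Every cell whose closure contains $x$ has exactly
one active function at $x$, so it has smooth boundary there. Hence there are exactly two such cells,
a chamber $P$ of $C_a$ and a chamber $P'$ of $C_{a'}$, with $a\le a'$. If $a=a'$, their active functions
differ by a sign. If $a<a'$, then $x\in\dd C_a$ because $P'\cap C_a=\emptyset$. So
$\re f_{a,j}(x)=0$ for some $j$. Since $f_{a,j}$ belongs to both $\cA_a$ and $\cA_{a'}$, the active
functions are $f_{a,j}$ and $-f_{a,j}$. In both cases the common function is defined on one of the charts
$O_\alpha$, and for small $\varepsilon$ this chart contains $\ol P\cup\ol{P'}$. Thus $x$ is a wall point.
\end{proof}

\subsection{Windows and fins}\label{sec_fins}

The rest of section \ref{sec_poly} is devoted to the proof of the following statement.

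\begin{thm}\label{thm_join}
Fix a tessellation of $X$ and a spanning tree of its dual graph. For each edge $e$ of the tree fix a neighbourhood
$O_e$ of the corresponding wall point $w_e$. There is a compact semianalytic set $\Sigma\subset X$ of dimension at most $2n-1$
such that $U=X\setminus\Sigma$ has the following properties.
\begin{enumerate}
\item Each point of $U$ lies in a polyhedron, or lies in some $O_e$ and is a wall point of the two ends of $e$.
One may require $U$ to contain a given compact subset of the union of the polyhedra.
\item $U$ is Stein.
\item If all polyhedra other than a given one $P_0$ are cells, then $U$ is diffeomorphic to $P_0$.
\end{enumerate}
\end{thm}

In this subsection we construct $\Sigma$ and check (1). Below, ``edge'' means an edge of the tree.

Let $e$ be an edge with ends $P$ and $P'$. Let $f_e=s_e+iy_e$ be the function from the definition of a wall point, so
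that $s_e>0$ on $P$ and $s_e<0$ on $P'$. Using the immersion into $\bbC^d$, choose a holomorphic map $z_e$ from a
neighbourhood of $\ol P\cup\ol{P'}$ to $\bbC^{n-1}$ such that $z_e(w_e)=0$ and $(f_e,z_e)$ are local
coordinates at $w_e$. Shrink $O_e$ to a box in these coordinates on which $P=\{s_e>0\}$, $P'=\{s_e<0\}$,
and all other defining functions of $P$ and $P'$ have positive real part. The closures of the other polyhedra
do not meet $O_e$.

Put $l_0=0$, and fix complex linear forms $l_1,\ldots,l_{m-1}$ on $\bbC^{n-1}$ whose real parts span the
real dual space and have sum zero. Choose a real number $t_e$ close to $y_e(w_e)$ and small positive numbers
$c_{e,1},\ldots,c_{e,m-1}$, and put $c_{e,0}=0$. Define
$$
h_{e,j}=c_{e,j}+l_j(z_e),\qquad u_{e,j}=\re h_{e,j},\qquad j=0,\ldots,m-1,
$$
$$
Y_e=\{x\in\ol P\cup\ol{P'} : f_e(x)=it_e\},\qquad
K_e=\{x\in Y_e\cap O_e : u_{e,j}(x)\ge0 \mbox{ for all } j\}.
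$$
Thus $Y_e$ is a piece of a complex leaf of the wall, and $K_e$ is a small compact simplex in it.
We choose the parameters $t_e$, $c_{e,j}$ so that two conditions hold.
\begin{enumerate}
\item[(G1)] The numbers $|t_e|$ are pairwise distinct.
\item[(G2)] Let $P=\{s_k>0\}$ be a polyhedron, $x\in\ol P$, and let $E$ be a set of edges at $P$ such that
$x\in Y_e$ for $e\in E$. For $e\in E$ let $J_e$ be a non-empty set of indices on which $u_{e,j}(x)$ does not depend on $j$,
and let $j_e\in J_e$. Then the following forms are linearly independent at $x$:
$$
ds_k\ \ (s_k(x)=0),\qquad dy_e\ \ (e\in E),\qquad d(u_{e,j}-u_{e,j_e})\ \ (e\in E,\ j\in J_e\setminus\{j_e\}).
$$
\end{enumerate}
Almost every choice has these properties. Indeed, $\ol P$ is divided into finitely many manifolds according to the
set of active functions. Condition (G2) holds if on each of them, and for each choice of $E$, $J_e$, $j_e$, the point
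$(t_e,\ c_{e,j_e}-c_{e,j})$ is a regular value of the map $(y_e,\ \re (l_j-l_{j_e})(z_e))$. This map does not depend on
the parameters, and the point is a surjective linear function of them. So Sard's theorem applies.

Condition (G1) implies that
\begin{equation}\label{eqn_disj}
K_e\cap Y_{e'}=\emptyset\quad\mbox{for } e\neq e'.
\end{equation}
In fact, a common point would lie in $O_e$ and in the closure of an end $P$ of $e'$. Then $P$ is also an end of $e$,
and its only active function at that point equals both $\pm f_e$ and $\pm f_{e'}$. This gives $|t_e|=|t_{e'}|$.

Fix a number $L$ such that $|h_{e,j}|\le L-1$ on the closures of the ends of $e$, for all $e$ and $j$.
Our last parameter is $\delta>0$. It will be required to be sufficiently small finitely many times. Put
$$
g_{e,j}=f_e-it_e-i\delta h_{e,j},\qquad a_{e,j}=\im g_{e,j}=y_e-t_e-\delta u_{e,j},
$$
and note that $\re g_{e,j}=s_e+\delta\im h_{e,j}$. For an edge $e$ with ends $P$, $P'$ we define the
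\emph{fins} $S_{e,j}$, the \emph{tube} $T_e$ and the \emph{window} $F_e$:
\begin{align*}
S_{e,j}&=\{x\in\ol P\cup\ol{P'} : g_{e,j}(x)\in[-L\delta,L\delta]\},\qquad j=0,\ldots,m-1,\\
T_e&=\{x\in O_e : |s_e|<\delta,\ \ 0<y_e-t_e<\delta u_{e,j}\mbox{ for } j=1,\ldots,m-1\},\\
F_e&=T_e\cap\{s_e=0\}.
\end{align*}
In the coordinates of $O_e$, the window is an open $(m-1)$-simplex and $T_e=(-\delta,\delta)\times F_e$.

On $S_{e,j}$ we have $|f_e-it_e|\le 2L\delta$. So for small $\delta$ the fins of $e$ lie in any given neighbourhood of $Y_e$,
and $\ol{T_e}$ lies in any given neighbourhood of $K_e$. By (\ref{eqn_disj}), the sets $\ol{T_e}$ are then pairwise
disjoint, and $\ol{T_e}$ does not meet the fins of the other edges.
The tube $T_e$ does not meet its own fins, because no $a_{e,j}$ vanishes on it.
On the other hand, a point of $\ol{T_e}$ with $a_{e,j}=0$ has $|\re g_{e,j}|\le L\delta$.
Hence the lateral boundary $[-\delta,\delta]\times\dd F_e$ of the tube is covered by the fins of $e$.

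We define
$$
\Sigma=\Big(\bigcup_P\dd P\setminus\bigcup_e F_e\Big)\cup\bigcup_{e,j}S_{e,j}.
$$
The windows are open in $\bigcup_P\dd P$, so $\Sigma$ is compact. It is semianalytic and nowhere dense, hence of dimension
at most $2n-1$. Let $P^\circ$ be the complement in $P$ of the fins of the edges at $P$. Then $U=X\setminus\Sigma$ is the
disjoint union of the sets $P^\circ$ and the windows. This proves (1). We record two consequences of the previous paragraph:
\begin{equation}\label{eqn_tube}
\ol{T_e}\cap\Sigma\subset\bigcup_j S_{e,j},\qquad \dd T_e\cap U=\{\pm\delta\}\times F_e.
\end{equation}

\subsection{The Stein property}

We prove part (2) of Theorem \ref{thm_join}. A complex manifold with a continuous strictly
plurisubharmonic exhaustion is Stein \cite{Na}, and we shall construct such a function on $U$.

Let $U_P\subset U$ be the union of $P^\circ$ and the tubes of all edges at $P$. For a subtree $A$ let $U_A$ be the union of the
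open sets $U_P$ over its vertices. For small $\delta$, the set $U_P$ is relatively compact in the domains of the defining functions of $P$,
of its immersion into $\bbC^d$, and of the functions $g_{e,j}$ for the edges $e$ at $P$.

\begin{lem}\label{lem_ext}
Let $\psi$ be a continuous plurisubharmonic function on $U_A$. Assume that $\psi$ is bounded below, and that it is bounded on $T_e$ for every
edge $e$ with exactly one end in $A$. Then there is a continuous plurisubharmonic function on $U$ which is bounded below and equals
$\psi$ near $\ol P\cap U$ for every vertex $P$ of $A$.
\end{lem}
\begin{proof}
We enlarge $A$ by one vertex at a time. Let $e$ join a vertex of $A$ to a vertex $P'\notin A$. Since our graph is a tree,
$U_A\cap U_{P'}=T_e$. Let $s'=\pm s_e$ be the choice of sign that is positive on $P'$. Suppose that $|\psi|<M$ on $T_e$, and consider the bounded pluriharmonic
function $\lambda=6M(s'/\delta-1/2)$ on $U_{P'}$. On $T_e$ we have $\lambda<\psi$ for $s'\le\delta/3$ and $\lambda>\psi$ for
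$s'\ge2\delta/3$. Define
$$
\psi'=\psi\ \mbox{ on } U_A\setminus T_e,\qquad \psi'=\max(\psi,\lambda)\ \mbox{ on } T_e,\qquad
\psi'=\lambda\ \mbox{ on } U_{P'}\setminus T_e.
$$
By (\ref{eqn_tube}), the boundary of $T_e$ in $U$ consists of its two ends. Near one of them $\psi'=\psi$, and near the other $\psi'=\lambda$.
So $\psi'$ is continuous and plurisubharmonic, and it satisfies the assumptions of the lemma for the larger subtree.
\end{proof}

We apply the lemma to functions of three kinds.
\begin{enumerate}
\item[(i)] For a polyhedron $P$ with immersion $\iota$ into $\bbC^d$, take $|\iota|^2$ on $U_P$.
\item[(ii)] For an edge $e$ with ends $P$, $P'$ and an index $j$, take
$$
-\log\dist\big(g_{e,j},[-L\delta,L\delta]\big)\quad\mbox{on } U_P\cup U_{P'}.
$$
This function is finite on $P^\circ$, $P'^\circ$ and $T_e$. By (\ref{eqn_disj}), for small $\delta$ it is bounded on the tubes of the other
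edges at $P$ and $P'$. It is plurisubharmonic, being the continuous supremum of the functions $-\log|g_{e,j}-c|$, $c\in[-L\delta,L\delta]$.
\item[(iii)] For a polyhedron $P$ and a defining function $f_k$, take the following function on $U_P$.
On the tubes of the edges $e$ for which $f_k$ is active at $w_e$, it is the constant $-\log(\delta/2)$. On the rest of $U_P$ it is
$\max\big(-\log s_k,-\log(\delta/2)\big)$. By (\ref{eqn_tube}), the two regions meet only where $s_k=\delta$, and near such points the
function is constant. So it is continuous and plurisubharmonic. It is bounded on all tubes.
\end{enumerate}

Let $\Psi$ be the sum of the resulting functions on $U$. The sets $\ol P\cap U$ cover $U$, so $\Psi$ is strictly
plurisubharmonic because of the summands (i).

To see that $\Psi$ is an exhaustion, let $x_\nu\in U$ converge to $x\in\Sigma$. We may assume that all $x_\nu$ lie in the same $\ol P$.
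If $x$ belongs to a fin of an edge at $P$, then a summand of type (ii) tends to $+\infty$ along the sequence. Otherwise
$x\in\dd P$, and by (\ref{eqn_tube}) the points $x_\nu$ eventually lie outside the tubes. Then a summand of type (iii)
tends to $+\infty$. All summands are bounded below, so $\Psi(x_\nu)\to+\infty$. This proves (2).

\subsection{The diffeomorphism type}

We prove part (3) of Theorem \ref{thm_join}. The fins will be pushed into the boundary of a polyhedron along the trajectories of a vector field.
We use the following elementary fact.

\begin{lem}\label{lem_slide}
Let $M$ be a closed manifold and $O\subset M\times[0,1]$ an open set that contains $M\times\{1\}$. Assume that $(\theta,\tau)\in O$
implies $(\theta,\tau')\in O$ for $\tau\le\tau'\le1$. Put $D=\{\theta : (\theta,0)\in O\}$. Then there is a diffeomorphism of $O$ onto
$(M\times(0,1])\cup(D\times\{0\})$ which is the identity near $M\times\{1\}$.
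\end{lem}
\begin{proof}
Choose a smooth function $\mu\ge0$ on $M\times[0,1]$ that is positive exactly on $O$. After scaling it down and modifying it near
$M\times\{1\}$, we may assume that $\mu=1$ near $M\times\{1\}$ and that $\int_0^1\mu(\theta,\tau)\,d\tau=1$ for all $\theta$.
The required map is $(\theta,\tau)\mapsto(\theta,\int_0^\tau\mu(\theta,\tau')\,d\tau')$.
\end{proof}

Fix a polyhedron $P=\{s_1>0,\ldots,s_r>0\}$ of the tessellation.

\begin{lem}\label{lem_field}
There are constants $\eta,C>0$ such that for all small $\delta$ there exists a smooth real vector field $\xi$ near $\ol P$ with the following properties:
\begin{enumerate}
\item $|\xi|\le C$;
\item $\xi(s_k)=1$ on $\ol P\cap\{s_k\le\eta\}$, for every $k$;
\item $\xi(a_{e,j})=0$ in a neighbourhood of $S_{e,j}\cap\ol P$, for every edge $e$ at $P$ and every $j$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\in\ol P$ let $I(x)=\{k : s_k(x)<2\eta\}$, and let $J(x)$ be the set of pairs $(e,j)$ such that $e$ is an edge at $P$ and $x\in S_{e,j}$.
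We claim that there are $\eta$ and $C$ such that for all small $\delta$ and all $x\in\ol P$ the following holds. The forms $ds_k$, $k\in I(x)$,
and $da_{e,j}$, $(e,j)\in J(x)$, are linearly independent at $x$, and the system
\begin{equation}\label{eqn_system}
ds_k(v)=1\quad(k\in I(x)),\qquad da_{e,j}(v)=0\quad((e,j)\in J(x))
\end{equation}
has a solution $v\in T_xX$ with $|v|<C$.

If not, there are sequences $\eta_\nu\to0$, $\delta_\nu\to0$, $C_\nu\to\infty$ and $x_\nu\to x$ for which the claim fails. We may assume that
$I=I(x_\nu)$ and $J=J(x_\nu)$ do not depend on $\nu$. Then $s_k(x)=0$ for $k\in I$, and $x\in Y_e$ for every edge $e$ that occurs in $J$.
For each such edge choose $j_e$ with $(e,j_e)\in J$. From the identity
$$
a_{e,j_e}-a_{e,j}=\delta_\nu(u_{e,j}-u_{e,j_e})
$$
we see that $u_{e,j}(x)=u_{e,j_e}(x)$ for $(e,j)\in J$. We also see that for $j\ne j_e$ the form $da_{e,j}$ can be replaced
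by $d(u_{e,j}-u_{e,j_e})$, without affecting linear independence or the solutions of (\ref{eqn_system}).
Since $da_{e,j_e}$ tends to $dy_e$, the new collection of forms converges to a part of the collection in (G2).
So for large $\nu$ it is linearly independent and (\ref{eqn_system}) has uniformly bounded solutions. This contradiction proves the claim.

Now fix a small $\delta$. By linear independence, a solution at $x$ extends to a vector field of norm less than $C$ that satisfies the same equations
on a neighbourhood of $x$. We take this neighbourhood so small that $s_k>\eta$ on it for $k\notin I(x)$, and that it misses the fins at $P$
which do not contain $x$. Gluing finitely many such fields by a partition of unity with compact supports, we obtain $\xi$.
\end{proof}

\begin{lem}\label{lem_piece}
For small $\delta$, the manifold $P^\circ$ is diffeomorphic to $P$. If $P$ is a cell and $F$ is the window of an edge at $P$,
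then the manifold with boundary $P^\circ\cup F$ is diffeomorphic to the half-space $H=\bbR^{m-1}\times[0,\infty)$.
\end{lem}
\begin{proof}
{\it Step 1.} We construct a collar. Let $\rho=s_1\cdots s_r$. At the points of $P$ where $\min_k s_k\le\eta$, Lemma \ref{lem_field} gives
$$
\xi(\log\rho)=\sum_k\frac{\xi(s_k)}{s_k}\ge\frac{1}{\min_k s_k}-C',
$$
with $C'$ independent of $\delta$. Choose $\rho_0$ independent of $\delta$, with $0<\rho_0<\max_{\ol P}\rho$, such that
$\xi(\log\rho)\ge1$ on $P\cap\{\rho\le\rho_0\}$. Then $B=P\cap\{\rho\ge\rho_0\}$ is a compact manifold with smooth boundary $M$.

A forward trajectory of $\xi$ that starts in $\ol P\setminus B$ runs inside $P$ and crosses $M$ exactly once.
Along the backward trajectory of a point $\theta\in M$, the function $\rho$ decays at least exponentially. So some $s_k$ falls to $\eta$ or below,
and from then on it decreases with unit speed. Hence the trajectory reaches $\dd P$ after a time $T(\theta)$, which is a bounded function of $\theta$.
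This function is smooth near the points whose trajectory ends in the smooth part of $\dd P$.

If $P$ is a cell, we may assume that $B$ is diffeomorphic to a closed ball. To see this, identify $\ol P$ with a convex polytope, and let $\xi'$ be
the radial field directed towards an interior point $o$. Then $\xi'(s_k)>0$ wherever $s_k=0$ on $\ol P$. As above, for small $\rho_0<\rho(o)$ we have
$\xi'(\log\rho)>0$ on $P\cap\{\rho\le\rho_0\}$. So each ray from $o$ meets $M$ once and transversally.

{\it Step 2.} We show that a backward trajectory cannot leave a fin while it stays in $\ol P$. Let $e$ be an edge at $P$, so that
$\pm s_e=s_k$ for some $k$. With the same sign, put $b=\pm\re g_{e,j}=s_k\pm\delta\im h_{e,j}$. Since $b>-L\delta$ on $\ol P$, we have
$$
S_{e,j}\cap\ol P=\{x\in\ol P : a_{e,j}=0,\ b\le L\delta\}.
$$
On this set $s_k\le2L\delta$. So for small $\delta$ it is disjoint from $B$, and $\xi(b)=1+O(\delta)>0$ on it.
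Also $\xi(a_{e,j})=0$ near it. The assertion follows.

{\it Step 3.} Let $F$ be a window at $P$ or the empty set, and let $D\subset M$ be its projection along the trajectories.
Choose a smooth function $\tilde T\ge T$ on $M$ that equals $T$ near $\ol D$. To the point reached from $\theta\in M$ in time $t\le0$
we assign the coordinates $(\theta,1+t/\tilde T(\theta))$. In these coordinates $(P^\circ\cup F)\setminus\Int B$ is an open subset of
$M\times[0,1]$ that meets $M\times\{0\}$ in $D\times\{0\}$. By Step 2 it satisfies the assumptions of Lemma \ref{lem_slide}.

Let $\hat B\cong B$ be obtained by attaching the collar $M\times[0,1]$ to $B$ along $M\times\{1\}$. We conclude that
$P^\circ\cup F\cong\Int\hat B\cup D$, where $D$ is now regarded as a subset of $\dd\hat B$. In particular, $P^\circ\cong\Int\hat B$.
The same argument without fins gives $P\cong\Int\hat B$. This proves the first statement.

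{\it Step 4.} Let $P$ be a cell and $F$ a window. Then $\hat B$ is a ball and $D$ is the interior of a smoothly embedded simplex in its boundary.
Remove a boundary point outside $\ol D$. By the disc theorem \cite{Pa}, we can identify the rest of $\hat B$ with $H$ in such a way that $D$ becomes a
convex neighbourhood of $0$ in $\dd H$.

The set $Q=\Int H\cup D$ is open in $H$, and its horizontal slices are star-shaped with respect to the vertical axis.
Choose a smooth function $\chi\colon H\to[0,1]$ which is positive exactly on $Q$ and equals $1$ on a cylinder around this axis.
Let $\varphi_t$ be the flow of the complete vector field $\chi\sum_{i<m}x_i\dd_{x_i}$. For $(x,h)\in H$, the point
$\varphi_t(e^{-t}x,h)$ does not depend on $t$ when $t$ is large. This defines a diffeomorphism of $H$ onto $Q$.
\end{proof}

We can now finish the proof of Theorem \ref{thm_join}. Let $P\ne P_0$ be a leaf of the tree and $F$ its window.
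The set $U\setminus P^\circ$ is a manifold with boundary $F$. By Lemma \ref{lem_piece}, $U$ is obtained from it by attaching
the open collar $F\times[0,\infty)$. Therefore $U$ is diffeomorphic to its interior $U\setminus(P^\circ\cup F)$.
This interior is the union of the remaining sets $P'^\circ$ and the windows of the smaller tree, so we can repeat the argument.
At the end we obtain $U\cong P_0^\circ\cong P_0$. \qed

\section{Applications}\label{sec_appl}

\subsection{Every compact complex manifold contains a Stein cell}

We prove the existence of Stein cells in a form that allows one to prescribe a manifold in which the cell embeds.

\begin{thm}\label{thm_main}
Let $p\colon V\to X$ be a surjective locally biholomorphic map from a connected complex manifold $V$.
There is a compact semianalytic set $\Sigma\subset X$ of dimension at most $2n-1$ such that $U=X\setminus\Sigma$ is
Stein and diffeomorphic to $\bbR^{2n}$, and $p$ has a holomorphic section over $U$.
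\end{thm}
\begin{proof}
Call a \emph{lifted tree} a tree in the dual graph of a tessellation, together with a section $\sigma_P$ of $p$ near $\ol P$ for each
of its vertices $P$, such that the sections at the two ends of any edge $e$ agree near $w_e$. It is enough to find a tessellation by cells
with a lifted spanning tree. Indeed, we then apply Theorem \ref{thm_join} with neighbourhoods $O_e$ on which the sections agree.
By part (1) of that theorem, the $\sigma_P$ glue to a section over $U$.

{\it Step 1.} We choose the constants. Give $V$ the pulled back metric, and choose a connected open set $V_0\Subset V$ with $p(V_0)=X$.
Choose $r>0$ such that for every $v$ within distance $r$ of $V_0$, the map $p$ has a section through $v$ over the ball $B(p(v),r)$.
Put $r_0=r/(2m+4)$.

There is a finite cover of $X$ by connected open sets of diameter less than $r_0$ which splits into $m+1$ families, such that the sets in each family
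have disjoint closures. For instance, take a fine triangulation, and let the $k$-th family consist of the slightly shrunken open stars, in the
barycentric subdivision, of the barycentres of the $k$-simplices.

Choose a path in $V_0$ whose projection $\gamma$ meets every set of the cover. Since $m\ge4$, after a small perturbation $\gamma$ is an embedded arc.
Then $p$ has a section $\sigma$ with values in $V_0$ over a neighbourhood $G$ of $\gamma$. Fix a connected open neighbourhood $G'\Subset G$ of $\gamma$.
By Theorem \ref{thm_tess}, there is a tessellation by cells of diameter less than $r_0$ such that no cell meets two sets of the same family,
and the closure of each cell that meets $G'$ lies in $G$.

{\it Step 2.} By Lemma \ref{lem_conn}, the cells that meet $G'$ are the vertices of a tree. We lift this tree by $\sigma$.
Every set of the cover meets one of its vertices. We now enlarge the lifted tree in $m+1$ rounds, one for each family. After $k$ rounds
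all lifted cells will lie within distance $2kr_0<r$ of $V_0$.

Let $O$ be a set of the current family. Call a cell meeting $O$ old if it was lifted before this round.
For each old cell $P$ choose $x_P\in P\cap O$. The section $\sigma_P$ extends over the ball $B(x_P,2r_0)$, and this ball contains the closures of
all cells that meet $O$. By Lemma \ref{lem_conn}, we can add the remaining cells meeting $O$ to the tree one at a time, joining each by one edge
to a cell meeting $O$ that is already present. Each new cell then descends from a unique old cell $P$, and we lift it by the extension of $\sigma_P$.
The new lifts agree along the new edges and lie within distance $2r_0$ of the old ones.

Different sets of one family involve different cells, so they can be treated independently. After the last round the tree contains all cells.
\end{proof}

\begin{cor}\label{cor_cell}
Every connected compact complex manifold $X$ of dimension $n$ has a finite triangulation with a subcomplex $\Sigma$ of dimension at most $2n-1$
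such that $X\setminus\Sigma$ is diffeomorphic to $\bbR^{2n}$ and biholomorphic to a bounded domain of holomorphy in $\bbC^n$.
\end{cor}
\begin{proof}
Forn{\ae}ss and Stout proved that every connected $n$-dimensional complex manifold is the image of the unit polydisc $\bbD^n$, and also of the unit ball,
under a locally biholomorphic map \cite{FS1}, \cite{FS2}. Apply Theorem \ref{thm_main} to such a map. The section identifies $U$ with a bounded Stein
open subset of $\bbC^n$. By the theorem of {\L}ojasiewicz \cite{Lo}, a compact real analytic manifold has a finite triangulation in which a given closed
semianalytic set is a subcomplex.
\end{proof}

\begin{rem}\label{rem_sharp}
The bound on $\dim\Sigma$ cannot be lowered. By a theorem of Hirschowitz \cite{Hi} (see also \cite{Va}), a non-empty closed set of locally finite
$(2n-2)$-dimensional Hausdorff measure with locally Stein complement is a complex hypersurface. So if $X$ has no divisors, every closed semianalytic
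set with Stein complement has dimension at least $2n-1$.
\end{rem}

\subsection{Darboux cells in holomorphic symplectic manifolds}

Let $n$ be even and let $\Omega$ be a holomorphic symplectic form on $X$. We denote by $\Omega_0=\sum_j dz_{2j-1}\wedge dz_{2j}$ the standard form on $\bbC^n$.
We need a symplectic version of the Forn{\ae}ss--Stout theorem. It follows from Moser's method \cite{Mo}, in the holomorphic form used in
\cite[section 2.3]{SV}, applied along a dense curve.

\begin{thm}\label{thm_sympl}
There is a bounded convex domain $V\subset\bbC^n$ and a surjective holomorphic map $p\colon V\to X$ with $p^*\Omega=\Omega_0$.
\end{thm}
\begin{proof}
Let $q\colon\bbD^n\to X$ be surjective and locally biholomorphic \cite{FS1}, and put $\omega=q^*\Omega$. Since $X$ is compact, $q$ maps a closed polydisc
$K$ of some radius $2a<1$ onto $X$.

{\it Step 1.} We construct a framed curve that is dense in $K$. Let $\bbT=(\bbR/2\pi\bbZ)^{2n}$, and define a surjection $G\colon\bbT\to K$ by
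$G_j(\theta)=a(e^{i\theta_j}+e^{i\theta_{n+j}})$. Choose $\nu\in\bbR^{2n}$ with rationally independent entries. The curve $t\mapsto G(t\nu)$ is dense in $K$.
Let $e_1\colon\bbT\to\bbC^n$ be the derivative of $G$ in the direction $\nu$. None of its components vanishes, because $|\nu_j|\ne|\nu_{n+j}|$.

Since $n\ge2$, the inclusion of $(\bbC^*)^n$ into $\bbC^n\setminus\{0\}$ is null-homotopic. Hence so is the map
$(G,e_1)\colon\bbT\to\bbD^n\times(\bbC^n\setminus\{0\})$. The symplectic frames of $\omega$ form a fibre bundle over the target, the projection being
given by the first vector. Therefore $e_1$ extends to a continuous symplectic frame $e_1,\ldots,e_n$ along $G$. We make this frame real analytic by
approximating $e_2,\ldots,e_n$ by trigonometric polynomials and applying the symplectic Gram--Schmidt process, which does not change $e_1$.

{\it Step 2.} Write $z=(z_1,z')$ and $\Pi_\eta=\{|\im z_1|<\eta,\ |z'|<\eta\}$. The maps $G$ and $e_j$ extend holomorphically to a complex neighbourhood of the
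compact torus $\bbT$. So for small $\eta$ the formula
$$
f(z)=G(z_1\nu)+\sum_{j\ge2}z_je_j(z_1\nu)
$$
defines a holomorphic map from $\Pi_\eta$ to a compact subset of $\bbD^n$. After decreasing $\eta$, its derivatives of each order are bounded.
The closed form $\beta=f^*\omega-\Omega_0$ vanishes at all points with $z'=0$: for real $z_1$ this follows from the choice of the frame, and for the others by
analytic continuation. Thus $|\beta|\le C|z'|$ on $\Pi_\eta$.

The homotopy formula for the retraction $(z_1,tz')$ gives a holomorphic 1-form $\alpha$ with $d\alpha=\beta$ and $|\alpha|\le C'|z'|^2$.
For small $\eta$ the forms $\Omega_t=\Omega_0+t\beta$, $t\in[0,1]$, are uniformly non-degenerate. Define holomorphic vector fields $v_t$ by
$\Omega_t(v_t,\cdot)=-\alpha$. Then $|v_t|\le C''|z'|^2$. Hence their flow $\varphi_t$ is defined for $t\in[0,1]$ on a smaller strip $\Pi_{\eta'}$, and it fixes
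the points with $z'=0$. By Cartan's formula, $\frac{d}{dt}\varphi_t^*\Omega_t=\varphi_t^*(\beta-d\alpha)=0$. So the holomorphic map $F=f\circ\varphi_1$
satisfies $F^*\omega=\Omega_0$, and $F(t,0)=G(t\nu)$ for real $t$.

{\it Step 3.} The map $F$ is bounded, and the equation $F^*\omega=\Omega_0$ bounds its Jacobian away from zero. By the Cauchy estimates and the inverse function theorem,
there is $c>0$ such that for every real $t$ the image of the $\eta'$-ball around $(t,0)$ contains the $c$-ball around $G(t\nu)$.
Finitely many of these balls cover $K$. For $T$ large, the domain $V=\Pi_{\eta'}\cap\{|\re z_1|<T\}$ and the map $p=q\circ F$ are as required.
\end{proof}

Applying Theorem \ref{thm_main} to this map, we obtain a global form of the Darboux theorem. No K\"ahler assumption is needed.

\begin{cor}\label{cor_Darboux}
Let $(X,\Omega)$ be a connected compact holomorphic symplectic manifold of complex dimension $n$. There is a compact semianalytic set $\Sigma\subset X$ of dimension
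at most $2n-1$ such that $(X\setminus\Sigma,\Omega)$ is holomorphically symplectomorphic to a bounded domain of holomorphy in $(\bbC^n,\Omega_0)$ which is diffeomorphic to $\bbR^{2n}$.
\end{cor}

\subsection{Dense Stein subsets with prescribed topology}\label{sec_inflate}

By a \emph{strongly pseudoconvex Stein domain} in $X$ we mean a non-empty connected open set $W=\{\varphi<0\}$, where $\varphi$ is a smooth strictly plurisubharmonic
function on a neighbourhood of $\ol W$ and $0$ is a regular value of $\varphi$.

\begin{thm}\label{thm_inflate}
Let $W\subset X$ be a strongly pseudoconvex Stein domain. There is a compact semianalytic set $\Sigma\subset X\setminus\ol W$ of dimension at most $2n-1$
such that $X\setminus\Sigma$ is Stein and diffeomorphic to $W$.
\end{thm}
\begin{proof}
{\it Step 1.} We replace $W$ by a polyhedron. By the embedding theorem of Forn{\ae}ss \cite{Fo}, there are a neighbourhood $N$ of $\ol W$, a holomorphic
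embedding $\iota\colon N\to\bbC^d$ and a bounded convex domain $C\ni0$ with smooth boundary, such that $W=\iota^{-1}(C)$ and $\iota$ is transverse to $\dd C$.
Let $\mu$ be the Minkowski functional of $C$. After shrinking $N$, for small $c>0$ the set $\{1\le\mu\circ\iota\le1+c\}$ is a compact collar of $\dd W$.
It carries a vector field $\xi$ with $\xi(\mu\circ\iota)=-1$.

For $0<c'<c$ choose complex linear forms $l_k$ on $\bbC^d$ such that the polytope $\Pi=\{\re l_k<1\}$ satisfies $\ol C\subset\Pi\Subset(1+c')C$.
Then $\re l_k\le\mu$ everywhere, and at a point $y\in\dd\Pi$ with $\re l_k(y)=1$ we have $\mu(y)<1+c'$. As $c'\to0$, any limit of such pairs $(y,\re l_k)$
consists of a point of $\dd C$ and the differential of $\mu$ at that point. Put $f_k=1-l_k\circ\iota$ and $P_0=\iota^{-1}(\Pi)$. It follows that for small $c'$
we have $\xi(\re f_k)>0$ at all points of $\dd P_0$ where $\re f_k=0$.

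By Sard's theorem, after a small rescaling of the forms $l_k$, condition (2) of Definition \ref{def_poly} holds as well.
A forward trajectory of $\xi$ in the collar cannot leave $P_0$, so $P_0$ is diffeomorphic to $W$ by Lemma \ref{lem_slide}.
In particular $P_0$ is connected, and it is a polyhedron containing $\ol W$.

{\it Step 2.} We include $P_0$ in a tessellation. To a point $x\in X$ we attach the list of the functions $f_k$ that are active at $x$, which is empty if
$x\notin\dd P_0$. Choose a chart around $x$ in which no other $f_k$ is active, and in which the real parts of the listed functions have independent differentials.
Apply Theorem \ref{thm_tess} to a finite atlas of such charts. We take the cells so small that those whose closure meets $\ol{P_0}$ have closure in $N$.

No cell meets $\dd P_0$, so each cell lies in $P_0$ or outside $\ol{P_0}$. Replace the cells of the first kind by the single polyhedron $P_0$.
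A point of $\dd P_0\setminus Z$ was a wall point of an inner cell and an outer cell $P'$. All $f_k$ active at this point are, up to sign, defining functions of $P'$.
So there is only one of them, and the point is a wall point of $P_0$ and $P'$. Thus we again have a tessellation.
Its dual graph has a spanning tree by Lemma \ref{lem_conn}, and we apply Theorem \ref{thm_join} with the compact set $\ol W$.
\end{proof}

A strictly plurisubharmonic Morse function has no critical points of index greater than $n$. For $n\ge3$, this condition on the indices suffices
to realize an open subset of $X$ of finite type as a Stein complement.

\begin{cor}
Let $n\ge3$, and let $W_0\subset X$ be a connected open set that has an exhausting Morse function with finitely many critical points, all of index at most $n$.
Then there is a compact semianalytic set $\Sigma\subset X$ of dimension at most $2n-1$ whose complement is Stein and diffeomorphic to $W_0$.
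\end{cor}
\begin{proof}
We use the ambient form of Eliashberg's existence theorem, see \cite{El} and \cite[Chapter 8]{CE}. It gives a diffeomorphism of $W_0$ onto an open subset of $W_0$
which carries the Morse function, after a reparametrization of its values, to a strictly plurisubharmonic one. A sublevel set above all critical values
is then a strongly pseudoconvex Stein domain diffeomorphic to $W_0$, and Theorem \ref{thm_inflate} applies to it.
\end{proof}

\subsection{Singular spaces}\label{sec_sing}

The cell can be made to avoid a given analytic subset. This allows us to drop the smoothness assumption.

\begin{cor}\label{cor_sing}
Let $Y$ be a reduced and irreducible compact complex space of dimension $n\ge2$, and let $A\subsetneq Y$ be a closed analytic subset containing the singular locus.
There is a Stein open set $U\subset Y\setminus A$, diffeomorphic to $\bbR^{2n}$, such that $Y\setminus U$ is subanalytic of dimension at most $2n-1$.
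\end{cor}
\begin{proof}
By resolution of singularities \cite{BM}, there is a modification $\pi\colon X\to Y$ with $X$ smooth, such that $D=\pi^{-1}(A)$ is a normal crossing divisor and $\pi$ is an
isomorphism outside $D$. In a chart where $D=\{z_1\cdots z_k=0\}$, take the list $z_1,iz_1,\ldots,z_k,iz_k$, and apply Theorem \ref{thm_tess}.
A cell whose closure contains a point of $D$ has at least two active functions at that point. So $D$ meets no cell and contains no wall point.
By Lemma \ref{lem_conn} and Theorem \ref{thm_join} we obtain a Stein cell $X\setminus\Sigma$ with $D\subset\Sigma$. Its image in $Y$ has complement $\pi(\Sigma)$,
which is subanalytic because $\pi$ is proper.
\end{proof}

\end{document}
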